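\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{rmk}[df]{Remark}

\begin{document}

\title[Colourings of arrangements and Milnor fibres]{Colourings of arrangements of lines and the first Betti number of the Milnor fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an arrangement of $n$ complex projective lines, not all concurrent, with Milnor fibre $F$. It is a long-standing question whether the intersection lattice determines $b_1(F)$. Papadima and Suciu answered it for arrangements with only double and triple points, and conjectured a general formula for the monodromy. We prove their formula for every arrangement with at most $\kappa n^2$ points of multiplicity at least four, where $\kappa>0$ is an absolute constant. The multiplicities themselves are arbitrary.

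The main step turns a purely combinatorial cocycle modulo $3$ into a polynomial identity $Q_1h_1^3+Q_2h_2^3+Q_3h_3^3=0$, and hence into a twisted cohomology class. The identity comes from an unstable vector bundle on the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a set of $n$ lines in the complex projective plane, not all through one point, and let $Q$ be the product of their equations. The Milnor fibre $F=\{Q=1\}\subset\C^3$ is a cyclic cover of degree $n$ of the complement $U$ of the lines. A generator of the deck group acts on $H_1(F;\C)$. This is the monodromy, and we write $\Delta_\A(t)$ for its characteristic polynomial. To know $\Delta_\A$ is to know the first cohomology of the rank one local systems on $U$ that have the same monodromy around every line. The central problem is to decide whether $\Delta_\A$, or just its degree $b_1(F)$, depends only on the intersection lattice, and to find a formula for it.

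Most general results are vanishing theorems. Salvetti and Serventi \cite{SS} conjectured that the monodromy is trivial when the graph $\Gamma$ of double points is connected (see also \cite{Ba}). Xie, Yu and Zheng \cite{XYZ} have recently shown that all eigenvalues have order at most $5$, and have deduced that conjecture for $H_1(F;\C)$.

Exact formulas are much scarcer, because they require the construction of cohomology classes out of combinatorial data. Nets and reduced multinets give such classes \cite{FY,DP}. When there are only double and triple points, Libgober \cite{Li} showed that non-trivial monodromy comes from a pencil, and Papadima and Suciu \cite{PS2} computed $\Delta_\A$. Their answer uses numbers $\beta_p$, defined by linear equations over $\F_p$ which are read off the lattice. They proved that the multiplicity of the primitive cube roots of unity is $\beta_3$ whenever no point has multiplicity $6,9,12,\dots$, and they proposed the following formula for all arrangements:
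\begin{equation}\label{PS}
\Delta_\A(t)=(t-1)^{n-1}\big((t+1)(t^2+1)\big)^{\beta_2}(t^2+t+1)^{\beta_3}.
\end{equation}
It holds for complex reflection arrangements (see \cite{MPP,PS2}). It fails for Yoshinaga's icosidodecahedral arrangement \cite{Yo}, so some hypothesis is needed.

In this paper we prove (\ref{PS}) under a hypothesis which puts no condition on the multiplicities (Theorem \ref{main}):
\medskip

\begin{quote}
\emph{There is an absolute constant $\kappa>0$ such that, if $\A$ has at most $\kappa n^2$ points of multiplicity $\ge4$, then $\beta_2=0$ and formula (\ref{PS}) holds. In particular $b_1(F)=n-1+2\beta_3$ is combinatorially determined.}
\end{quote}
\medskip

\noindent Every arrangement has fewer than $n^2/12$ such points. So a counterexample to (\ref{PS}), or to the combinatorial invariance of $b_1(F)$, must have the largest possible number of them, up to a constant factor.

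The difficulty lies in the cube roots of unity. A cocycle modulo $3$ colours the lines with three colours. In the situation of \cite{PS2} the colours form a net. Once points of multiplicity $6,9,\dots$ are allowed, they need not form a net or a multinet, and no pencil is given in advance. We show that the equations $Q_1,Q_2,Q_3$ of the three colours nevertheless satisfy a relation $\sum Q_ch_c^3=0$. First we prove that the bundle of relations among the $Q_c$ is unstable, which gives a relation $\sum Q_cR_c=0$ of low degree. Then we use the congruences at the multiple points to prove that the $R_c$ are cubes. There is one exceptional case, which we identify with a full monomial arrangement.

Producing curves from an unstable bundle is the method of Bogomolov and Reider \cite{Re}. The link between identities of Catalan type and Alexander polynomials is due to Cogolludo-Agust\'in and Libgober \cite{CL,Li}. In the exceptional case we use a well-known argument of Freiman \cite{Fr}.

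The result does not settle the problem for all arrangements. The constant $\kappa$ comes from a compactness argument and is not computed. Arrangements with more than $\kappa n^2$ points of multiplicity $\ge 4$ are not covered, and we say nothing about torsion in $H_1(F;\Z)$.

\section{Preliminaries}

Throughout, the lines of $\A$ are not all concurrent, and $\mu(P)$ is the number of them through a point $P$. Write
$$\Delta_\A(t)=(t-1)^{n-1}\prod_{m\ge2}\varphi_m(t)^{e_m},$$
where $\varphi_m$ is the cyclotomic polynomial. Then $e_m=0$ unless $m\mid n$. In that case $e_m=\dim H^1(U;\C_\rho)$, where $\rho$ sends every meridian to the same primitive $m$-th root of unity \cite{CS}.

\begin{df}
Let $p$ be a prime. A \emph{$p$-colouring} is a function $\eta:\A\to\F_p$ such that, at every intersection point $P$, the sum of $\eta$ over the lines through $P$ is zero if $p\mid\mu(P)$, and $\eta$ is constant on these lines otherwise.

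A point is \emph{mixed} if it lies on lines of at least two colours. It is \emph{heavy} if it is mixed and $\mu(P)\ge4$.
\end{df}

The $p$-colourings form a vector space which contains the constants. Its dimension is $\beta_p+1$, where $\beta_p$ is the Aomoto--Betti number \cite[Lemma 3.1]{PS2}. We write $n_c$ for the number of lines of colour $c$, and $\mu_c(P)$ for the number of those through $P$.

\begin{rmk}\label{two}
Let $P$ be mixed and let $c$ be any colour. The values of $\eta-c$ on the lines through $P$ have sum zero and are not all zero. So at least two lines through $P$ have colour different from $c$. In particular double points are never mixed, and for $p\ne3$ every mixed point is heavy.
\end{rmk}

For $p=3$ we number the colours $1,2,3$. The conditions at a mixed point then say that
\begin{equation}\label{cong}
\mu_1(P)\equiv\mu_2(P)\equiv\mu_3(P)\pmod 3 .
\end{equation}
So a mixed point is either heavy, or a triple point with one line of each colour.

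We shall use the following four results.
\begin{itemize}
\item[(A)] For a prime $p$ and $s\ge1$, one has $e_{p^s}\le\beta_p$ \cite[Theorem 11.3]{PS1}.
\item[(B)] One has $e_m=0$ for all $m\ge6$ \cite{XYZ}.
\item[(C)] There is an absolute constant $C$ such that, for $k\ge2$, at most $C(n^2/k^3+n/k)$ points lie on $k$ or more of $n$ given complex lines. This is the complex Szemer\'edi--Trotter theorem \cite{To,Za}.
\item[(D)] A rank two vector bundle on $\PP^2$ with $c_1^2>4c_2$ has a saturated invertible subsheaf of degree greater than $c_1/2$ \cite{Sch,Bo}.
\end{itemize}

\section{The Milnor fibre and the main theorem}

\begin{teo}\label{main}
There is an absolute constant $\kappa>0$ with the following property. If $\A$ has at most $\kappa n^2$ points of multiplicity $\ge4$, then $\beta_2=\beta_5=0$ and
$$\Delta_\A(t)=(t-1)^{n-1}(t^2+t+1)^{\beta_3}.$$
\end{teo}

For a $3$-colouring, let $Q_c$ be the product of the equations of the lines of colour $c$.

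\begin{df}
A non-constant $3$-colouring \emph{lifts} if there are non-zero forms $h_1,h_2,h_3$ such that
\begin{equation}\label{catalan}
Q_1h_1^3+Q_2h_2^3+Q_3h_3^3=0,
\end{equation}
where the three terms have the same degree.
\end{df}

\begin{teo}\label{colour}
There is an absolute constant $\kappa>0$ such that:
\begin{enumerate}
\item for $p=2$ and $p=5$, every non-constant $p$-colouring has more than $\kappa n^2$ heavy points;
\item every non-constant $3$-colouring with at most $\kappa n^2$ heavy points lifts.
\end{enumerate}
\end{teo}

\begin{prop}\label{lift}
If every non-constant $3$-colouring lifts, then $e_3=\beta_3$.
\end{prop}

\begin{proof}
By (A) we may assume $\beta_3>0$, and it is enough to show $e_3\ge\beta_3$. Comparing degrees in (\ref{catalan}) gives $3\mid n$. Let $\zeta$ be a primitive cube root of unity, and let $\rho$ send every meridian of $G=\pi_1(U)$ to $\zeta$. The crossed homomorphisms $G\to\Z[\zeta]_\rho$ form a free $\Z[\zeta]$-module of rank $e_3+1$. Modulo $1-\zeta$ each of them is a homomorphism $G\to\F_3$, and its values on the meridians give a function $\A\to\F_3$. These functions form a space $V$ of dimension at most $e_3+1$. The crossed homomorphism $(\rho-1)/(\zeta-1)$ shows that $V$ contains the constants. It remains to see that $V$ contains every colouring which lifts.

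In (\ref{catalan}) we may suppose that the $h_c$ have no common factor. Then the three terms are pairwise coprime. Indeed, an irreducible factor of two terms divides all three, and it fails to divide some $h_c$. So it divides the $c$-th term exactly once, while its cube divides the other two, which is impossible.

The pencil (\ref{catalan}) maps $U'=U\setminus\{h_1h_2h_3=0\}$ to $\PP^1$ minus three points. The fundamental group of the latter is $\langle y_1,y_2,y_3\mid y_1y_2y_3\rangle$. A meridian of a curve of multiplicity $k$ in the $c$-th term goes to a conjugate of $y_c^k$. Let $y_c$ act on $\Z[\zeta]$ by
$$z\mapsto\zeta z+t_c,\qquad (t_1,t_2,t_3)=(0,1,-\zeta^2).$$
This respects the relation, because $t_1+\zeta t_2+\zeta^2t_3=0$, and each $y_c$ acts with order $3$. So the meridians of the curves removed from $U$ act trivially, and we obtain an affine action of $G$. A line of colour $c$ has $k\equiv1\pmod 3$. Hence the linear part of the action is $\rho$, and the translation part is a crossed homomorphism whose reduction takes the values $0,1,2$ on the three colours. Up to an affine map of $\F_3$, this is the given colouring.
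\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{colour}]
Heavy points have multiplicity $\ge4$, so Theorem \ref{colour} applies to all colourings. Part (1) gives $\beta_2=\beta_5=0$, hence $e_2=e_4=e_5=0$ by (A). Part (2) and Proposition \ref{lift} give $e_3=\beta_3$. The other $e_m$ vanish by (B).
\end{proof}

Sections \ref{limits}, \ref{bundle} and \ref{cubes} prove Theorem \ref{colour}.

\section{Limits of colourings}\label{limits}

Suppose that Theorem \ref{colour} fails for one of the primes $p=2,3,5$. Then there is a sequence of arrangements with non-constant $p$-colourings, which do not lift if $p=3$, such that the number $s$ of heavy points satisfies $s/n^2\to0$.

We have $s\ge1$. For $p\ne3$ this follows from Remark \ref{two}. For $p=3$, a colouring without heavy points is a $3$-net, and the classes of a net lie in a pencil \cite{FY}, so it lifts. Therefore $n\to\infty$.

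We omit the index of the sequence and pass to subsequences freely. The symbol $o(\cdot)$ refers to the sequence, and may depend on an integer $J$ which is kept fixed. List the heavy points as $P_1,P_2,\dots$ in order of non-increasing multiplicity, with all multiplicities taken to be $0$ for $j>s$. Put
$$\tau_J=\limsup\ n^{-2}\sum_{j>J}\mu(P_j)^2 .$$

\begin{lem}\label{tail}
One has $\sum_j\mu(P_j)=o(n^2)$, and $\tau_J\to0$ as $J\to\infty$.
\end{lem}

\begin{proof}
Fix $K\ge 2$. The heavy points with $\mu<K$ contribute at most $K^2s=o(n^2)$ to both $\sum\mu$ and $\sum\mu^2$. The others contribute at most $n^2/(K-1)$ to $\sum\mu$, because $\sum_P\mu(P)(\mu(P)-1)=n(n-1)$. This proves the first claim.

The points $P_1,\dots,P_J$ lie on at least $J\mu(P_J)-\binom J2$ lines. So $\mu(P_j)\le2n/J$ for $j>J$ and large $n$. By (C), the points with $2^i\le\mu<2^{i+1}$ contribute at most $4C(n^2/2^i+2^in)$ to $\sum\mu^2$. Summing over $K/2\le2^i\le2n/J$ and letting $K\to\infty$ gives $\tau_J\le16C/J$.
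\end{proof}

We may assume that the limits
$$x_c=\lim\frac{n_c}n,\qquad\alpha_{jc}=\lim\frac{\mu_c(P_j)}n$$
exist for all $c$ and $j$. Put $\alpha_j=(\alpha_{jc})_c$ and $|\alpha_j|=\sum_c\alpha_{jc}$. Two points share at most one line, so
\begin{equation}\label{L1}
\sum_j\alpha_{jc}\le x_c .
\end{equation}
By Lemma \ref{tail}, for any two colours $a,b$,
\begin{equation}\label{quad}
\lim\ n^{-2}\sum_j\mu_a(P_j)\mu_b(P_j)=\sum_j\alpha_{ja}\alpha_{jb}.
\end{equation}

\begin{lem}\label{dominant}
One has $x_c<1$ for every colour $c$.
\end{lem}

\begin{proof}
Suppose $x_c=1$. Let $\A'$ consist of the $n'$ lines of the other colours, so $1\le n'=o(n)$, and let $\mu'(P)$ be the number of them through $P$. By Remark \ref{two}, $\mu'\ge2$ at every mixed point. Hence a line of $\A'$ contains fewer than $n'$ mixed points, and $\sum\mu'(P)^2\le2n'^2$, the sum being over the mixed points.

No point $P$ lies on all lines of $\A'$. Otherwise a line of colour $c$ missing $P$ would contain a mixed point with $\mu'=1$. So for every $P$ some line of $\A'$ misses $P$. It meets the lines of colour $c$ through $P$ in distinct mixed points, so $\mu_c(P)<n'$. Thus all $\alpha_j$ vanish, and $\sum_j\mu(P_j)^2=o(n^2)$ by (\ref{quad}).

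Now $n_cn'=\sum\mu_c(P)\mu'(P)$, summed over the mixed points. The triple points contribute at most $n'^2$. By the Cauchy--Schwarz inequality the heavy points contribute $o(n)\,n'$. So $n_c=o(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colour} (1)]
Here all mixed points are heavy. Choose $c$ with $x_c>0$. Counting the pairs of lines of which exactly one has colour $c$ gives
$$x_c(1-x_c)=\sum_j\alpha_{jc}\,(|\alpha_j|-\alpha_{jc}).$$
By (\ref{L1}) and Lemma \ref{dominant}, this is possible only if $|\alpha_j|=1$ for some $j$. So all but $o(n)$ lines pass through $P_j$. A line $\ell\in\A$ which misses $P_j$ meets all but $o(n)$ of them in double points. Hence all but $o(n)$ lines have the colour of $\ell$, against Lemma \ref{dominant}.
\end{proof}

From now on $p=3$. Let $T$ be the number of mixed triple points. For $a\ne b$ we have $n_an_b=T+\sum_j\mu_a(P_j)\mu_b(P_j)$. So $\theta=\lim T/n^2$ exists, and
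\begin{equation}\label{L4}
x_ax_b=\theta+\sum_j\alpha_{ja}\alpha_{jb}.
\end{equation}

\begin{lem}\label{relations}
Let $\{a,b,c\}=\{1,2,3\}$. Then:
\begin{enumerate}
\item $\alpha_{ja}+\alpha_{jb}\le\frac12(x_a+x_b)$ for all $j$;
\item if $\alpha_{jc}>0$, then $\alpha_{ja}-\alpha_{jb}=x_a-x_b$;
\item if $x_a\ne x_b$, then $\sum_j\alpha_{jc}=x_c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show that $2(\mu_a+\mu_b)\le n_a+n_b$ at every point $P$. Suppose first that a line of colour $c$ misses $P$. It meets the lines of colours $a$ and $b$ through $P$ in $\mu_a+\mu_b$ distinct mixed points. By Remark \ref{two} each of these lies on a line of colour $a$ or $b$ which misses $P$, and the inequality follows.

Otherwise $\mu_c=n_c$, and some line of colour $a$, say, misses $P$. The first case gives $2\mu_b\le n_b-n_c$. Since $n_b+n_c>0$, it follows that $\mu_b<n_b$. So a line of colour $b$ misses $P$, and also $2\mu_a\le n_a-n_c$. Add the two inequalities.

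(2) Let $\ell$ be a line of colour $c$ through $P_j$. The lines of colours $a$ and $b$ which miss $P_j$ meet $\ell$ in mixed points, and each mixed triple point lies on one line of each colour. So
$$\big|(n_a-\mu_a(P_j))-(n_b-\mu_b(P_j))\big|\ \le\sum_{i\ne j,\ P_i\in\ell}\mu(P_i).$$
Sum over the $\mu_c(P_j)$ choices of $\ell$. Each $P_i$ occurs at most once, so the total on the right is $o(n^2)$ by Lemma \ref{tail}.

(3) By (\ref{L4}) and (2),
$$x_c(x_a-x_b)=\sum_j\alpha_{jc}(\alpha_{ja}-\alpha_{jb})=(x_a-x_b)\sum_j\alpha_{jc}.\qedhere$$
\end{proof}

Number the colours so that $x_1\ge x_2\ge x_3$. Call the index $j$, or the point $P_j$, \emph{wide} if $\alpha_{j1}\alpha_{j2}>0$.

\begin{prop}\label{shape}
One has $x_1=x_2=:x$ and $x_3=:y>0$. Put $\delta=x-y$. Then:
\begin{enumerate}
\item if $j$ is wide, then $\alpha_j=(\gamma_j+\delta,\gamma_j+\delta,\gamma_j)$ with $0\le\gamma_j\le y/2$, and $\sum_{j\ \mathrm{wide}}\gamma_j\le y$;
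\item if $j$ is not wide, then $\alpha_j$ has at most one non-zero coordinate;
\item if $\delta>0$, there are finitely many wide points, and at least two. All but $o(n)$ lines of colours $1$ and $2$ pass through them, and each has $\alpha_{j1}=\alpha_{j2}\le x/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{relations} throughout. By Lemma \ref{dominant}, $x_2>0$. If $x_3=0$, then some $\alpha_{j1}$ is positive by part (3). Then $\alpha_{j2}=x_2$ by part (2), which contradicts part (1). So $x_3>0$.

Suppose $x_1>x_2$. Then $\sum_j\alpha_{j3}=x_3$. If $\alpha_{j3}>0$, then $\alpha_{j1}-\alpha_{j2}=x_1-x_2$. So $\alpha_{j1}>0$, and $\alpha_{j2}-\alpha_{j3}=x_2-x_3$. Hence $\alpha_{j1}=\alpha_{j3}+(x_1-x_3)$. Summing over these $j$ and using (\ref{L1}), we see that there is only one of them. It has $\alpha_j=(x_1,x_2,x_3)$, which contradicts part (1). So $x_1=x_2$.

If $\alpha_{j1}>0$ then $\alpha_{j2}=\alpha_{j3}+\delta$, and the same holds with $1$ and $2$ exchanged. This gives the form of $\alpha_j$ in both cases. It also shows that, for $\delta>0$, an index which is not wide has $\alpha_{j1}=\alpha_{j2}=0$. For a wide index, part (1) gives $\gamma_j+\delta\le x/2$, so $\gamma_j\le y/2$. The bound on $\sum\gamma_j$ is (\ref{L1}). Finally, if $\delta>0$, part (3) gives $\sum_{j\ \mathrm{wide}}(\gamma_j+\delta)=x$, and each term lies between $\delta$ and $x/2$.
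\end{proof}

Note that $2x+y=1$. Adding the equations (\ref{L4}) for the pairs $(1,2)$ and $(1,3)$ gives
\begin{equation}\label{theta}
2\theta+\sum_{j\ \mathrm{wide}}(\gamma_j+\delta)(2\gamma_j+\delta)=x(x+y)=\frac14-\frac{y^2}4 .
\end{equation}

\section{The bundle of relations}\label{bundle}

Let $B$ be a set of heavy points, possibly empty. Let $X$ be the blow-up of $\PP^2$ at $B$, with line class $H$ and exceptional curves $E_P$. Let $C_c\subset X$ be the strict transform of $\{Q_c=0\}$, and put
$$\E_B=\ker\Big(\bigoplus_{c=1}^3\OO_X(-C_c)\longrightarrow\OO_X\Big).$$
This sheaf is reflexive, so it is a vector bundle of rank two.

\begin{lem}\label{chern}
One has $c_1(\E_B)=-(C_1+C_2+C_3)$ and $c_2(\E_B)=\sum_P\lambda(P)$, summed over the mixed points outside $B$. Here $\lambda(P)=2$ at a triple point, and in general
$$\lambda(P)\le\min\Big(\frac{\mu(P)^2}4,\ \sum_{a<b}\mu_a(P)\mu_b(P)\Big).$$
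\end{lem}

\begin{proof}
The image of the map is the ideal of the finite scheme $C_1\cap C_2\cap C_3$. So $c_1$ is as stated, and $c_2=\sum_{a<b}C_a\cdot C_b-\operatorname{length}(C_1\cap C_2\cap C_3)$. The curves $C_c$ are pairwise disjoint over $B$. Thus the formula holds with
$$\lambda(P)=\sum_{a<b}\mu_a\mu_b-\dim\C[u,v]/(f_1,f_2,f_3),$$
where $u,v$ are affine coordinates centred at $P$, and the binary form $f_c$ of degree $\mu_c$ is the product of the lines of colour $c$ through $P$.

The module of relations among the $f_c$ is free, with two generators of degrees $d'$ and $d''$. The Hilbert series of the quotient is therefore
$$\big(1-\textstyle\sum_ct^{\mu_c}+t^{d'}+t^{d''}\big)/(1-t)^2 .$$
It is a polynomial, so $d'+d''=\mu(P)$. Its value at $t=1$ is $\frac12(d'^2+d''^2-\sum_c\mu_c^2)$. Hence $\lambda(P)=d'd''\le\mu(P)^2/4$. At a triple point the quotient has dimension $1$.
\end{proof}

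For a net with classes of size $d$ we get $c_2(\E_\emptyset)=2d^2$, which is less than $c_1^2/4=9d^2/4$. The next proof shows that this instability survives the heavy points.

\begin{prop}\label{syzygy}
There are non-zero forms $R_1,R_2,R_3$ without a common factor such that
\begin{equation}\label{rel}
Q_1R_1+Q_2R_2+Q_3R_3=0,
\end{equation}
with terms of the same degree, and with the following property. If $\delta=0$, then $\deg(R_1R_2R_3)=o(n)$. If $\delta>0$, then the wide points lie on a line $\ell_0$, and $R_1R_2R_3$ is a power of $\ell_0$ times a form of degree $o(n)$.
\end{prop}

\begin{proof}
\emph{Existence of the relation.} For a wide index,
$$|\alpha_j|^2/4=(\gamma_j+\delta)(2\gamma_j+\delta)+\gamma_j^2/4 .$$
For a fixed index which is not wide, $\lambda(P_j)=o(n^2)$ by Lemma \ref{chern} and Proposition \ref{shape}. Also $\sum\gamma_j^2\le y^2/2$. So Lemma \ref{tail} and (\ref{theta}) give
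$$\limsup\frac{c_2(\E_\emptyset)}{n^2}\le\frac14-\frac{y^2}4+\frac{y^2}8<\frac14 .$$
By (D), for large $n$ the bundle $\E_\emptyset$ contains a saturated subsheaf $\OO(-D)$ with $D<n/2$. This is a relation (\ref{rel}) of degree $D$ whose coefficients have no common factor. If $R_c$ were zero, we would have $D\ge n_a+n_b$ for the other two colours. This is impossible because $x+y>1/2$. So all $R_c$ are non-zero and $D\ge n_1$. We may assume
$$D/n\to x+k,\qquad0\le k\le y/2 .$$

\emph{We claim that $k=0$.} Fix $J$, and let $B$ be the set of wide points among $P_1,\dots,P_J$. For $P\in B$ put $m_P=\min_c\mult_P(Q_cR_c)$, and let $A=DH-\sum m_PE_P$. The relation defines a section of $\E_B(A)$. By the choice of the $m_P$ it vanishes on no exceptional curve, and by coprimality on no other curve. So $c_2(\E_B(A))\ge0$, that is,
\begin{equation}\label{ineq}
D(n-D)\le c_2(\E_B)+\sum_{P\in B}m_P\big(\mu(P)-m_P\big).
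\end{equation}

Since $m_P\le\mu_1(P)+\deg R_1$, we may assume that $m_{P_j}/n\to\gamma_j+\delta+r_j$ with $r_j\le k$. The term of $P_j$ in (\ref{ineq}), divided by $n^2$, then tends to
$$(\gamma_j+\delta)(2\gamma_j+\delta)+r_j(\gamma_j-r_j).$$
Moreover $c_2(\E_B)/n^2\le2\theta+\tau_J/4+o(1)$, and $D(n-D)/n^2\to x(x+y)+k(y-k)$. By (\ref{theta}) we obtain
$$k(y-k)\le\sum_{j\le J,\ j\ \mathrm{wide}}r_j(\gamma_j-r_j)+\tau_J/4 .$$
Let $M=\max_{0\le r\le k}r(y-2r)$. Since $2\gamma_j\le y$,
$$r_j(\gamma_j-r_j)\le\frac{\gamma_j}y\,r_j(y-2r_j)\le\frac{\gamma_j}y\,M .$$
Summing and letting $J\to\infty$ gives $k(y-k)\le M$. But for $0<k\le y/2$ one has $r(y-2r)<k(y-k)$ for all $r\in[0,k]$. So $k=0$.

\emph{Conclusion.} Now $R_1$ and $R_2$ have degree $o(n)$, and $\deg R_3=\delta n+o(n)$. This settles the case $\delta=0$. Let $\delta>0$. At a wide point, (\ref{rel}) gives
$$\mult_PR_3\ge\min(\mu_1,\mu_2)-\mu_3=\delta n-o(n).$$
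Let $\ell_0$ be the line through two wide points, and write $R_3=\ell_0^iS$ with $\ell_0\nmid S$. B\'ezout's theorem for $\ell_0$ and $S$ gives $2(\delta n-i)\le\delta n-i+o(n)$. So $i\ge\delta n-o(n)$ and $\deg S=o(n)$. A point off $\ell_0$ has $\mult_PR_3=o(n)$, so it is not wide.
\end{proof}

\section{A proof that the colouring lifts}\label{cubes}

Let $N$ be the reduced curve whose components are the irreducible curves which occur in some $R_c$ with multiplicity not divisible by $3$. Let $g$ be its degree. If $N$ is empty, the $R_c$ are cubes and the colouring lifts. So $g\ge1$, and $g=o(n)$ by Proposition \ref{syzygy}.

We write $\nu_P$ for the multiplicity of a curve at $P$, and $(\,\cdot\,)_P$ for local intersection numbers. Let $Y$ be a component of $N$, and let $v_e$ be its multiplicity in $R_e$. There are two cases. Each defines a colour $c=c(Y)$, and we call the other two colours $a,b$.
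\begin{itemize}
\item[(I)] $Y$ divides only one coefficient $R_c$. By (\ref{rel}) it then divides neither $Q_a$ nor $Q_b$.
\item[(II)] $Y$ divides $R_a$ and $R_b$, but not $R_c$. By (\ref{rel}) it is then a line of colour $c$, and $\min(v_a,v_b)=1$.
\end{itemize}
In both cases $Y$ meets $Q_a$ and $Q_b$ properly. Let $R^Y$ be the product $R_1R_2R_3$ with all factors $Y$ removed. Put $\varepsilon_P=1$ if $P$ is a mixed point which is singular on $N$, and $\varepsilon_P=0$ otherwise.

\begin{lem}\label{local}
For every colour $a\ne c(Y)$ and every point $P\in Y$,
\begin{align}
(Y\cdot Q_a)_P&\le2\,(Y\cdot R^Y)_P+\varepsilon_P\,\nu_P(Y)\,\mu(P),\label{loc1}\\
(Y\cdot Q_a)_P&\le\nu_P(Y)\,\big(\mu_a(P)+g\big).\label{loc2}
\end{align}
\end{lem}

\begin{proof}
At most $\nu_P(Y)$ lines are tangent to $Y$ at $P$, and each contributes at most $g$. Every other line through $P$ contributes $\nu_P(Y)$. This proves (\ref{loc2}).

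We begin the proof of (\ref{loc1}) with an observation. Suppose that $P$ is mixed and that $N$ is smooth at $P$. Then $\mult_PR_e\equiv v_e\pmod3$ for each $e$. By (\ref{cong}), the numbers $d_e=\mult_P(Q_eR_e)$ satisfy $d_e\equiv\mu_1(P)+v_e$. One $v_e$ is zero and another is not divisible by $3$, so the $d_e$ are not all equal. By (\ref{rel}) their minimum is therefore attained exactly twice, and the two corresponding terms have opposite initial forms at $P$.

\emph{Case} (I). On $Y$ we have $Q_aR_a=-Q_bR_b$. So each branch of $Y$ at $P$ satisfies
$$\ord Q_a\le\ord Q_b+\ord R_b .$$
If $P$ is not mixed, it misses $Q_a$ or $Q_b$, and (\ref{loc1}) follows. In general a branch is tangent to only one line, so it is transversal to all lines of colour $a$ or to all lines of colour $b$. Hence
$$(Y\cdot Q_a)_P\le\nu_P(Y)\max(\mu_a,\mu_b)+(Y\cdot R_b)_P .$$
This proves (\ref{loc1}) when $\varepsilon_P=1$. If $P$ is mixed and smooth on $N$, then $d_a\equiv d_b\not\equiv d_c$, so the minimum is attained by $a$ and $b$. The lines of colour $a$ through $P$ then divide the initial form of $R_b$, and those of colour $b$ divide the initial form of $R_a$. So $\max(\mu_a,\mu_b)\le\mult_PR^Y\le(Y\cdot R^Y)_P$, and (\ref{loc1}) follows because $\nu_P(Y)=1$.

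\emph{Case} (II). Here $(Y\cdot Q_a)_P=\mu_a$, which vanishes unless $P$ is mixed. So we may assume that $P$ is mixed and smooth on $N$. Suppose that the minimum is attained by $a$ and another colour $e$. Then the lines of colour $a$ through $P$ divide the initial form of $R_e/Y^{v_e}$. So $\mu_a\le\mult_PR^Y$.

Otherwise the minimum is attained by $b$ and $c$. Then $v_b\equiv v_c=0$, so $v_b\ge3$ and $v_a=1$. Divide (\ref{rel}) by $Y$ and restrict to $Y$. This gives $Q_a(R_a/Y)=-(Q_c/Y)R_c$ on $Y$, so
$$\mu_a\le(\mu_c-1)+(Y\cdot R_c)_P .$$
The $\mu_c-1$ lines of colour $c$ through $P$ other than $Y$ divide the initial form of $R_b/Y^{v_b}$. Hence again $\mu_a\le(Y\cdot R^Y)_P$.
\end{proof}

We shall sum these estimates. A reduced plane curve of degree $g$ satisfies $\sum_P\nu_P(\nu_P-1)\le g(g-1)$. So $\sum\nu_P(N)^2\le2g^2$, the sum being over the singular points of $N$. Treating the triple points directly, and the heavy points by the Cauchy--Schwarz inequality, we find
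\begin{equation}\label{CS}
\sum_{P\ne P_1,\dots,P_J}\varepsilon_P\,\nu_P(N)\,\mu(P)\le3g^2+\sqrt2\,g\Big(\sum_{j>J}\mu(P_j)^2\Big)^{1/2}\le\big(\sqrt{2\tau_J}+o(1)\big)\,ng .
\end{equation}

\begin{prop}\label{deltazero}
One has $\delta=0$.
\end{prop}

\begin{proof}
Suppose $\delta>0$, and fix $J$. For a component $Y\ne\ell_0$ of $N$, choose $a\in\{1,2\}$ different from $c(Y)$. We estimate $n_a\deg Y=\sum_P(Y\cdot Q_a)_P$.

By Proposition \ref{shape} (3), we have $\mu_a(P)\le(x/2+o(1))n$ at the wide points. At all other points $\mu_a(P)=o(n)$, uniformly. The wide points lie on $\ell_0$, and $\sum_{P\in\ell_0}\nu_P(Y)\le\deg Y$. So by (\ref{loc2}), the points of $\ell_0$ together with $P_1,\dots,P_J$ contribute at most $(x/2+o(1))\,n\deg Y$.

At the remaining points we use (\ref{loc1}). Away from $\ell_0$, the form $R^Y$ agrees up to a unit with a form of degree $o(n)$. So the terms $(Y\cdot R^Y)_P$ add up to $o(n)\deg Y$.

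Let $g'$ be the total degree of the components $Y\ne\ell_0$. Summing over them and using (\ref{CS}), we get
$$\big(x/2-o(1)\big)\,g'\le\big(\sqrt{2\tau_J}+o(1)\big)\,g .$$
If $g'\ge1$ then $g\le2g'$, and this is false when $J$ is large. So $N=\ell_0$. But then $N$ is smooth, and (\ref{loc1}) for $Y=\ell_0$ gives $n_a\le2\deg R^Y=o(n)$, a contradiction.
\end{proof}

Thus $x=y=1/3$.

\begin{prop}\label{triangle}
There are three non-collinear heavy points $V_1,V_2,V_3$ such that $V_c$ lies on all but $o(n)$ lines of colour $c$.
\end{prop}

\begin{proof}
Put $w_j=\frac32\max_{a\ne b}(\alpha_{ja}+\alpha_{jb})$. By Lemma \ref{relations} (1) and (\ref{L1}),
$$w_j\le\tfrac12,\qquad\sum_jw_j\le\tfrac32\sum_j|\alpha_j|\le\tfrac32 .$$
Let $\nu_j$ be the multiplicity of $N$ at $P_j$ if it is at least $2$, and let $\nu_j=0$ otherwise.

Fix $J$. For every component $Y$ and for both colours $a\ne c(Y)$, estimate $n_a\deg Y$. Use (\ref{loc2}) at the points $P_j$ with $j\le J$ and $\nu_j\ne0$, and use (\ref{loc1}) elsewhere. Now $\deg R^Y=o(n)$. Add all these estimates, apply (\ref{CS}), and divide by $\frac23ng$. The result is
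\begin{equation}\label{final}
1\le\frac1g\sum_{j\le J}w_j\nu_j+3\sqrt{2\tau_J}+o(1).
\end{equation}

The sum $\sum w_j\nu_j$ is at most half the sum of the three largest $\nu_j$. Intersecting $N$ with the line through two points shows that $\nu_i+\nu_j\le g+1$ for $i\ne j$. So the first term on the right of (\ref{final}) is at most $\frac34(1+1/g)$, which is at most $15/16$ when $g\ge4$. For $g\le3$ it is at most $2/3$, unless $N$ is a triangle with all three vertices among $P_1,\dots,P_J$.

Choose $J$ with $3\sqrt{2\tau_J}<1/16$. It follows that, for large $n$, the curve $N$ is a triangle with vertices $P_{j_1},P_{j_2},P_{j_3}$. We may assume that these indices are constant along the sequence. Letting $J\to\infty$ in (\ref{final}) gives $w_{j_1}+w_{j_2}+w_{j_3}\ge3/2$. So each of the three equals $1/2$, and $w_j=\frac32|\alpha_j|$ for all $j$.

A wide point has $w_j=|\alpha_j|>0$, so the vertices are not wide. Hence each $\alpha_{j_i}$ has a single non-zero coordinate, equal to $1/3$. By (\ref{L1}) the three vertices correspond to different colours.
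\end{proof}

Take $V_1,V_2,V_3$ as coordinate points, with $z_c=0$ the side opposite to $V_c$. Indices are read modulo $3$.

\begin{prop}\label{monomial}
For large $n$, after rescaling the coordinates,
$$Q_c=z_c\,(z_{c+1}^m-z_{c+2}^m)\qquad(c=1,2,3)$$
for some $m\equiv1\pmod3$.
\end{prop}

\begin{proof}
Put $u_c=z_{c+1}/z_{c+2}$, so that $u_1u_2u_3=1$. Call a line of $\A$ \emph{regular} if it passes through the vertex of its own colour and is not a side of the triangle. The regular lines of colour $c$ are given by $u_c\in A_c$, for a finite set $A_c\subset\C^*$. With $d=n/3$, we have $|A_c|=d+o(d)$, and only $o(d)$ lines are irregular.

\emph{Step 1: the sets $A_c$ are close to a subgroup.} Two regular lines of colours $1$ and $2$ meet in a mixed point of the torus $z_1z_2z_3\ne0$. By (\ref{cong}), this point lies on a regular line of colour $3$ or on an irregular line. An irregular line contains at most $|A_1|$ such points. So $ab\in A_3^{-1}$ for all but $o(d^2)$ pairs $(a,b)\in A_1\times A_2$.

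Hence there is $A'\subset A_2$ with $|A'|=d+o(d)$ such that $bA_1$ and $A_3^{-1}$ differ in $o(d)$ elements, uniformly for $b\in A'$. Let $W=A'A'^{-1}$. Then $|wA_1\cap A_1|\ge d-o(d)$ for all $w\in W$. Since $\sum_{w\in\C^*}|wA_1\cap A_1|=|A_1|^2$, we get $|W|=d+o(d)$.

We now follow Freiman. For $b,b'\in A'$, the sets $b^{-1}A'$ and $b'^{-1}A'$ lie in $W$, so they share more than $|A'|/2$ elements. Thus $|wA'\cap A'|>|A'|/2$ for all $w\in W$. For $w,w'\in W$ the sets $wA'$ and $w'A'$ must then meet, so $w/w'\in W$. Therefore $W$ is the group of $m$-th roots of unity, with $m=d+o(d)$, and $A'$ lies in one of its cosets.

The sum of $|A_1\cap W'|^2$ over the cosets $W'$ of $W$ equals $\sum_{w\in W}|wA_1\cap A_1|\ge d^2-o(d^2)$. So one coset contains all but $o(d)$ elements of $A_1$. After rescaling the coordinates, $A_1$ and $A_2$ differ from $W$ in $o(d)$ elements. The same then holds for $A_3$.

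\emph{Step 2: every irregular line is a side.} Let $\ell$ be an irregular line, of colour $3$ say, which is not a side. Then it misses $V_3$.

Suppose that $\ell$ passes through $V_1$. It meets some regular line of colour $2$ at a point of the torus which lies on no other irregular line. At this point $\mu_1=0$ and $\mu_2=1$, against (\ref{cong}). In the same way $\ell$ misses $V_2$. So each function $u_c$ is injective on $\ell$.

There are $d-o(d)$ points of $\ell$ in the torus which have $u_1\in A_1\cap W$ and lie on no other irregular line. At such a point $\mu_1=1$, $\mu_2\le1$ and $\mu_3\le2$. By (\ref{cong}), $\mu_2=\mu_3=1$. So $u_2\in A_2$ and $u_3\notin A_3$. All but $o(d)$ of these points have $u_2\in W$, hence $u_3\in W\setminus A_3$. This is impossible, because $|W\setminus A_3|=o(d)$.

\emph{Step 3: conclusion.} Now only regular lines meet the torus. So $A_aA_b\subset A_c^{-1}$ whenever $\{a,b,c\}=\{1,2,3\}$. Each $A_c$ contains more than half of $W$, and therefore each $A_c$ contains $W$. An element of $A_a\setminus W$ would put a second full coset of $W$ in $A_c$, which is too small for that. So $A_c=W$.

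If the side $z_c=0$ belongs to $\A$, it meets the regular lines of colour $c$ in double points, so it has colour $c$. The vertex $V_c$ is mixed, so it lies on a side belonging to $\A$. By (\ref{cong}), both sides through $V_c$ belong to $\A$, and $m\equiv1\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colour} (2)]
For the arrangement of Proposition \ref{monomial}, the identity
$$\sum_{c=1}^3z_c^m\,(z_{c+1}^m-z_{c+2}^m)=0$$
is (\ref{catalan}) with $h_c=z_c^{(m-1)/3}$. So the colouring lifts. This contradicts the choice of the sequence in Section \ref{limits}.
\end{proof}

\section{Examples}

The full monomial arrangements of Proposition \ref{monomial} show that the exceptional case occurs. For large $m$, the relation of Proposition \ref{syzygy} has $R_c=z_{c+1}z_{c+2}$, and $N$ is the coordinate triangle. The cohomology class comes from a different pencil, of larger degree.
\medskip

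The case $\delta>0$ also occurs for colourings which lift. Let $3\mid m$ and $\lambda\ne0,1$, and take the $5m$ lines defined by
$$Q_1=(z_1^m-z_2^m)(z_3^m-\lambda z_1^m),\quad Q_2=(z_1^m-z_3^m)(z_2^m-\lambda z_1^m),\quad Q_3=z_2^m-z_3^m .$$
This is a multinet of Bartz and Yuzvinsky \cite{BY} with its multiple line deleted. The mixed points are $2m^2$ triple points and two heavy points with $(\mu_1,\mu_2,\mu_3)=(m,m,0)$. The colours have sizes $2m,2m,m$, so they do not form a reduced multinet. The colouring lifts through the identity
$$Q_1-Q_2=(\lambda-1)\,(z_1^{m/3})^3\,Q_3 .$$
So the cubes in (\ref{catalan}) cannot be omitted.
\medskip

The hypothesis of Theorem \ref{main} cannot be removed. The Hesse arrangement has $12$ lines, $9$ quadruple points, and eigenvalues of orders $2$ and $4$. The icosidodecahedral arrangement has $16$ lines and $15$ quadruple points, with $\beta_2=1$ and $e_2=0$ \cite{Yo}. In particular $\kappa<15/256$.

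\section{Further consequences}

Generic plane sections preserve the flats of rank two and the monodromy on $H_1(F;\C)$. So Theorem \ref{main} holds in every dimension.

\begin{cor}
Let $\A$ be a central arrangement of $n$ complex hyperplanes, of rank at least three, with at most $\kappa n^2$ flats of rank two and multiplicity $\ge4$. Then (\ref{PS}) holds, and $b_1(F)=n-1+2\beta_3$.
\end{cor}

For the cube roots of unity only the multiplicities divisible by $3$ matter. Theorem \ref{colour} (2) and Proposition \ref{lift} give the following extension of the equality of \cite{PS2}, where no such points were allowed.

\begin{cor}
If at most $\kappa n^2$ points have multiplicity $6,9,12,\dots$, then $e_3=\beta_3$.
\end{cor}

Next we see that only points of bounded multiplicity can obstruct the formula.

\begin{cor}\label{gap}
There is an absolute constant $K$ such that every arrangement for which (\ref{PS}) fails has more than $\kappa n^2/2$ points of multiplicity between $4$ and $K$. The same holds for every arrangement whose $b_1(F)$ differs from that of another arrangement with the same lattice.
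\end{cor}

\begin{proof}
In both cases Theorem \ref{main} gives more than $\kappa n^2$ points of multiplicity $\ge4$. Counting pairs of lines shows that at most $n^2/K^2$ points have multiplicity greater than $K$. Take $K^2\ge2/\kappa$.
\end{proof}

For real arrangements we obtain a criterion in terms of the graph $\Gamma$ of \cite{SS}. It applies whether or not $\Gamma$ is connected.

\begin{cor}
If $\A$ is a complexified real arrangement whose graph of double points has at most $\kappa n^2$ edges, then $\Delta_\A(t)=(t-1)^{n-1}(t^2+t+1)^{\beta_3}$.
\end{cor}

\begin{proof}
Let $t_k$ be the number of points of multiplicity $k$. Melchior's inequality $t_2\ge3+\sum_{k\ge4}(k-3)t_k$ \cite{Me} shows that Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
By Corollary \ref{gap}, the problem of the combinatorial invariance of $b_1(F)$ is reduced to arrangements in which a positive proportion of all pairs of lines meet in points of multiplicity between $4$ and $K$. Our argument does not reach them, because $\tau_J$ need not tend to zero and the bundle of relations need not be unstable.
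\end{rmk}

\end{document}
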